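\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\SS{\mathbb{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of close packings]{M\"obius rigidity of close packings of balls and the twelve-neighbor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a packing of nearly equal balls in $\R^3$, in which every ball touches at least twelve others, consists of congruent balls. This is a spatial counterpart of the six circle theorem of B\'ar\'any, F\"uredi and Pach, and it extends Hales's theorem on twelve-neighbor packings of congruent balls. The main step is a rigidity theorem with no hypothesis on the radii: the face-centered cubic packing, the hexagonal close packing and all other close packings are determined by their contact graphs up to M\"obius transformations. Its proof rests on a maximum principle for the bending angles of octahedra.
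\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

L.~Fejes T\'oth's six circle conjecture says that the hexagonal packing of the plane cannot be perturbed slightly, even by changing the radii, if every disk is to keep six neighbors. It was proved by B\'ar\'any, F\"uredi and Pach \cite{BFP} in 1984. In space, Fejes T\'oth conjectured that a packing of \emph{congruent} balls with twelve neighbors each consists of hexagonal layers. This was proved by Hales \cite{H}, and again by B\"or\"oczky and Szab\'o \cite{BS}. The present paper deals with twelve-neighbor packings whose balls are not assumed to be congruent.

We first recall these results more precisely. A \emph{packing} is a non-empty family of closed balls with disjoint interiors. Two balls \emph{touch} if they have exactly one common point. The \emph{homogeneity} of a packing is the infimum of its radii divided by their supremum. The six circle theorem states that if each disk of a planar packing touches at least six others, then the homogeneity is $0$ or $1$.

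This dichotomy is false in space. The vertices of the $600$-cell are the centers of $120$ equal caps in $\SS^3$, each touching twelve others. Stereographic projection from an uncovered point gives a finite twelve-neighbor packing in $\R^3$, whose homogeneity lies strictly between $0$ and $1$. What remains of Fejes T\'oth's question is whether the homogeneity of a twelve-neighbor packing can be arbitrarily close to $1$ without being equal to $1$. We call this the \emph{twelve-neighbor problem}. We claim no priority for the question, though we have not traced its first appearance in print, and we know of no earlier answer.

A \emph{close packing}, or Barlow packing, is a packing of congruent balls formed by a two-sided infinite stack of hexagonal layers, each resting in the hollows of the previous one. The twelve neighbors of any of its balls are centered at the vertices of a cuboctahedron or of an anticuboctahedron (triangular orthobicupola). We call these two configurations of thirteen balls the \emph{FCC cluster} and the \emph{HCP cluster}. Our solution of the problem only requires a comparison of balls which touch.

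\begin{theorem}\label{twelve}
There is $\epsilon>0$ with the following property. Suppose that each ball of a packing in $\R^3$ touches at least twelve others, and that the ratio of the radii of any two touching balls is at most $1+\epsilon$. Then the packing is a close packing. In particular, a twelve-neighbor packing has homogeneity either equal to $1$ or less than $1/(1+\epsilon)$.
\end{theorem}

Theorem \ref{twelve} is deduced from a rigidity theorem in which the radii are arbitrary. We work in $\SS^3=\R^3\cup\{\infty\}$, where half-spaces and exteriors of spheres also count as balls.

\begin{definition}\label{regular}
The \emph{link} $L(v)$ of a vertex $v$ of a simple graph $G$ is the subgraph induced on the neighbors of $v$. The vertex $v$ is \emph{regular} if $L(v)$ is isomorphic to the edge graph of the cuboctahedron or of the anticuboctahedron. It is \emph{$n$-regular} if all vertices at combinatorial distance at most $n$ from $v$ are regular. A \emph{packing of $G$} is a packing $\{B_v\}$ in $\SS^3$, indexed by the vertices of $G$, such that $B_v$ touches $B_w$ whenever $v$ and $w$ are adjacent.
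\end{definition}

Additional contacts are allowed. Nothing is assumed about local finiteness, or about the relative position of balls which are not adjacent in $G$.

\begin{theorem}\label{rigid}
Let $G$ be a connected graph all of whose vertices are regular. Then every packing of $G$ is a M\"obius image of a close packing, and any two packings of $G$ differ by a M\"obius transformation. In particular, each close packing is determined by its contact graph up to M\"obius transformations.
\end{theorem}

The planar model for Theorem \ref{rigid} is the uniqueness of the hexagonal circle packing, due to Rodin and Sullivan \cite{RS} and extended by Schramm \cite{Sch} and He \cite{He}. In the plane, finitely many generations of circles determine the central ones only approximately. In space they determine them exactly.

\begin{theorem}\label{finite}
There is an integer $N$ such that, for any packing of any graph and any $N$-regular vertex $v$, the ball $B_v$ and its twelve neighbors form a M\"obius image of the FCC cluster or of the HCP cluster.
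\end{theorem}

The earlier rigidity theorems in dimension three which are closest to these concern triangulations. Cooper and Rivin \cite{CR} and Xu \cite{Xu} proved local and global rigidity for sphere packing metrics on triangulated $3$-manifolds; see also \cite{HHL}. Pinkall and Springborn \cite{PS} proved a discrete Liouville theorem for locally Delaunay simplicial domains, by sending a vertex to infinity. These results do not apply to close packings, whose cells are tetrahedra and octahedra. Four mutually touching balls are M\"obius rigid, but six balls touching in the pattern of an octahedron have two moduli. Moreover, we are given only a graph, and not a family of cells which fit together without folding.

Our proof measures the deformation of an octahedron by three bending angles. Sending a point of contact to infinity turns the four common neighbors of two touching balls into a planar quadrilateral. Disjointness of the balls forces this quadrilateral to be convex. Each bending angle is then an alternating sum of angles of four such quadrilaterals, and two planar estimates show that it cannot be a positive maximum. We apply these estimates to a limit of almost extremal configurations, a device used by Luo, Sun and Wu \cite{LSW} for hexagonal triangulations of the plane. Theorems \ref{rigid} and \ref{finite} need no computer calculation. Theorem \ref{twelve} also uses Hales's computer-assisted theorem. The constants $\epsilon$ and $N$ come from compactness and are not explicit.

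In \S2 we construct the octahedra and the quadrilaterals and derive the angle identities. The maximum principle is proved in \S3. Theorems \ref{rigid} and \ref{finite} are proved in \S4, and Theorem \ref{twelve} in \S5. Some remaining problems are listed in \S6.

\section{M\"obius invariants, octahedra and edge quadrilaterals}

We fix a packing of a graph $G$, and often write $p$ for the ball $B_p$.

\subsection{Standard position and two invariants}
Give $\R^5=\R^3\times\R\times\R$ the Lorentz form
$$\langle (x,k,l),(x',k',l')\rangle=x\cdot x'-\tfrac12(kl'+lk').$$
The Euclidean ball with center $c$ and radius $r$ is represented by the unit vector $(c,1,|c|^2-r^2)/r$, and its exterior by the opposite vector. The half-space $\{x\cdot n\ge h\}$, $|n|=1$, is represented by $(n,0,2h)$. M\"obius transformations act on these vectors by linear isometries, and are determined by this action (see \cite{W}). Let $\xi_p$ be the vector of $B_p$. For $p\neq q$ put
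$$\lambda(p,q)=\sqrt{(1-\langle\xi_p,\xi_q\rangle)/2}.$$
For Euclidean balls, $\lambda^2=(|c-c'|^2-(r-r')^2)/(4rr')$. Hence $\lambda(p,q)\ge1$, with equality exactly when the two balls touch.

If $v$ and $w$ touch, a M\"obius transformation takes them to the half-spaces $\{x_3\le0\}$ and $\{x_3\ge1\}$. We call this the \emph{standard position} for $vw$. Every other ball $p$ then has diameter $d_p\le1$, and its center lies above a point $z_p\in\C$. These points are determined up to an isometry of $\C$, and do not change when $v$ and $w$ are exchanged. If $p$ and $q$ both touch $v$, then
\begin{equation}\label{scale}
|z_p-z_q|=\lambda(p,q)\sqrt{d_pd_q},\qquad d_p=\lambda(p,w)^{-2}.
\end{equation}
The same holds with $v$ and $w$ exchanged. Here $\lambda$ is a normalization of Penner's lambda length \cite{P}, and the first relation is a vertex scaling in the sense of Luo \cite{L}.

Let $f=\{u,v,w\}$ be three mutually touching balls, and let $\Pi_f$ be the orthogonal complement of the linearly independent vectors $\xi_u,\xi_v,\xi_w$. In standard position for $vw$, the space $\Pi_f$ consists of the vectors $(n,0,2n\cdot z_u)$ with $n$ horizontal, so it is a Euclidean plane which we may identify with $\C$. For $p\notin f$, the orthogonal projection of $\xi_p$ to $\Pi_f$ is $2(z_p-z_u)/d_p\neq0$. We call its direction the \emph{direction of $p$} in $\Pi_f$. Consequently the angle
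\begin{equation}\label{angle}
\angle_f(p,q):=\angle z_pz_uz_q\in[0,\pi]
\end{equation}
does not depend on which two balls of $f$ are put in standard position.

\subsection{Octahedra}
An \emph{octahedron} consists of six balls $p_i,p_i'$, $i=1,2,3$, of the packing such that any two with different indices touch. Its \emph{diagonals} are the numbers $\lambda_i=\lambda(p_i,p_i')$.

\begin{lemma}\label{oct}
For each octahedron there are $\beta_1,\beta_2,\beta_3\in[0,\pi/3]$ such that $\lambda_j\lambda_k=2\cos\beta_i$ for $\{i,j,k\}=\{1,2,3\}$. They have the following properties.

(a) $\beta_i=\angle_f(p_j',p_k')$, where $f=\{p_1,p_2,p_3\}$. One of the $\beta_i$ is the sum of the other two, and at most one of them equals $\pi/3$.

(b) $\lambda_j/\lambda_k=\cos\beta_k/\cos\beta_j$. If all $\beta_i\le M\le\pi/3$, then
$$\cos M\le\frac{\lambda_j}{\lambda_k}\le\frac1{\cos M},\qquad \max\{1,2\cos^2M\}\le\lambda_i^2\le1+\frac1{\cos M}.$$

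(c) If a seventh ball $q$ touches $p_1$ and $p_2$, then $\angle z_{p_3}z_qz_{p_3'}\le\pi/2$ in standard position for $p_1p_2$.
\end{lemma}

We call $\beta_1,\beta_2,\beta_3$ the \emph{bending angles} of the octahedron.

\begin{proof}
Use standard position for $p_1p_2$. By (\ref{scale}), the points $z_{p_3},z_{p_3'}$ are at distance $\lambda_3$, and $z_{p_2'}$ is at distance $1/\lambda_2$ from both. The base angle of this isosceles (possibly flat) triangle is $\angle_f(p_2',p_3')$, and its cosine is $\lambda_2\lambda_3/2\ge1/2$. This gives $\beta_1$, and $\beta_2,\beta_3$ are obtained by symmetry. They are the angles between three directions in a plane, and each is at most $\pi/3$. So one is the sum of the other two. If two of them were $\pi/3$, then all $\lambda_i=1$ and the third would also be $\pi/3$, which is impossible. This proves (a).

The formula for $\lambda_j/\lambda_k$ is immediate, and
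\begin{equation}\label{diag}
\lambda_3^2=\frac{2\cos\beta_1\cos\beta_2}{\cos\beta_3}=\frac{\cos(\beta_1+\beta_2)+\cos(\beta_1-\beta_2)}{\cos\beta_3}.
\end{equation}
By (a), one term of the last numerator equals $\cos\beta_3$. Part (b) follows.

For (c), note that $z_{p_1'}$ and $z_{p_2'}$ lie on the perpendicular bisector of $z_{p_3}z_{p_3'}$. If they are strictly on the same side of this segment, then $\beta_3=|\beta_1-\beta_2|$, and (\ref{diag}) gives $\lambda_3^2\le2$. Since $z_q$ is at distance at least $1$ from both ends of the segment, the angle is at most $\pi/2$. Otherwise the midpoint of the segment lies between $z_{p_1'}$ and $z_{p_2'}$. By (\ref{scale}), the affine function $X\mapsto|X-z_q|^2-|X-z_{p_3}|^2$ is non-negative at these two points, hence at the midpoint. So $z_q$ is outside the open disk with diameter $z_{p_3}z_{p_3'}$.
\end{proof}

\subsection{Edge quadrilaterals}
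The link of a regular vertex is the graph of a polyhedron with eight triangles and six squares. The following facts are seen by inspecting the two polyhedra.

\smallskip
(L1) The faces around a vertex $w$ have the cyclic pattern $(3,4,3,4)$ or $(3,3,4,4)$, called the \emph{type} of $w$. Two neighbors of $w$ are adjacent only if they form a triangular face with $w$. The vertices opposite to $w$ in its two squares are distinct.

(L2) Either a square borders four triangles, and all its vertices have type $(3,4,3,4)$; or it borders three triangles and one square. In the second case the ends of the edge between the two squares have type $(3,3,4,4)$, and the other two vertices have type $(3,4,3,4)$.

(L3) The edges which separate a triangle from a square form a connected graph on all twelve vertices. Some triangle has three vertices of type $(3,4,3,4)$.
\smallskip

Let $v$ be regular and let $w$ be a neighbor of $v$. Their four common neighbors $p$ are cyclically ordered around $w$ in $L(v)$. In standard position for $vw$, join the points $z_p$ in this order. The resulting closed polygon is the \emph{edge quadrilateral} $Q(v,w)$. The distance between its vertices $p,q$ is $\lambda(p,q)\ge1$. A side is a \emph{t-side} or an \emph{s-side} according as the corresponding face of $L(v)$ is a triangle or a square. There are two of each kind. By (L1), the t-sides are exactly the pairs of vertices adjacent in $G$. They have length $1$, and therefore subtend angles of at most $\pi/3$ at the other vertices.

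\begin{lemma}\label{same}
If $v$ is regular, the two s-sides of $Q(v,w)$ do not cross. If $w$ is also regular, then $Q(v,w)$ and $Q(w,v)$ have the same sides.
\end{lemma}

\begin{proof}
Let $pq$ be an s-side, and let $y$ be the fourth vertex of the square of $L(v)$ containing $p,w,q$. It is not a vertex of $Q(v,w)$. By (\ref{scale}), the circle with center $z_y$ and radius $\sqrt{d_y}\le1$ passes through $z_p,z_q$ and has no vertex of $Q(v,w)$ inside it.

Let $y'$ be defined in the same way from the other s-side. The affine function
$$X\mapsto |X-z_y|^2-d_y-|X-z_{y'}|^2+d_{y'}$$
is non-positive on the first s-side and non-negative on the second. If the sides crossed, it would vanish identically, and so $z_y=z_{y'}$. This contradicts (\ref{scale}), as $y\ne y'$.

Next we show that $pq$ subtends at most $2\pi/3$ at any other vertex $x$. Suppose the angle is obtuse. Then $|X-z_x|^2-|X-z_p|^2$ is negative at the midpoint of $z_pz_q$ and non-negative at $z_y$. It vanishes at a point between them, so $z_p,z_x,z_q$ lie on a circle of radius at most $1$. The triangle $z_pz_xz_q$ has sides at least $1$, so its angles at $z_p$ and $z_q$ are at least $\pi/6$. This proves the bound.

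Now let $w$ be regular. The two polygons have the same t-sides. If these meet, they determine the cyclic order. Otherwise call them $12$ and $34$. If the polygons were different, then $23,41$ would be the s-sides of one and $13,24$ the s-sides of the other. None of the four points could lie in the convex hull of the other three, because the three angles at that point would have sum at most $\pi/3+2\pi/3+2\pi/3<2\pi$. So the points would span a strictly convex quadrilateral. Its diagonals cannot be $12$ and $34$, since then all its angles are at most $\pi/3$. They cannot be the s-sides of one polygon, since these do not cross. This is a contradiction.
\end{proof}

\begin{lemma}\label{cap}
Let $v$ be $1$-regular and let $F=w_1w_2w_3w_4$ be a square of $L(v)$. There is a vertex $v'$ such that $vw_{i-1}v'w_{i+1}$ is a square of $L(w_i)$ for all $i$ modulo $4$.
\end{lemma}

\begin{proof}
By Lemma \ref{same}, $w_{i-1}w_{i+1}$ is an s-side of $Q(w_i,v)$. So $L(w_i)$ has a square $vw_{i-1}v_iw_{i+1}$. Then $vv_i$ is an s-side of $Q(w_i,w_{i+1})$, and $vv_{i+1}$ is an s-side of $Q(w_{i+1},w_i)$. These two polygons have the same sides. If $w_iw_{i+1}$ lies in a triangle of $L(v)$ with third vertex $x$, then $vx$ is a t-side of them. So only one s-side contains $v$, and $v_i=v_{i+1}$. By (L2) this applies to at least three edges of $F$, and all $v_i$ coincide.
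\end{proof}

Thus $F$ lies in the octahedron $\{v,v',w_1,w_3,w_2,w_4\}$. The numbers $\lambda(w_1,w_3)$ and $\lambda(w_2,w_4)$ are called the diagonals of $F$. For $1$-regular $v$ we define $\beta(F),\beta(v)\in[0,\pi/3]$ by
$$2\cos\beta(F)=\lambda(w_1,w_3)\lambda(w_2,w_4),\qquad\beta(v)=\max_{F\subset L(v)}\beta(F).$$
One bending angle of the octahedron is $\beta(F)$. The other two belong to squares of $L(w_1)$ and $L(w_2)$. Hence, for $2$-regular $v$,
\begin{equation}\label{nearby}
\text{all three bending angles are at most }\max\{\beta(v),\beta(w_1),\beta(w_2)\}.
\end{equation}

\begin{definition}
A planar quadrilateral with two sides marked as t-sides and two as s-sides is \emph{admissible} if

(i) its vertices have mutual distances at least $1$ and its t-sides have length $1$,

(ii) each side subtends an angle of at most $\pi/2$ at each vertex not on it, and

(iii) it is convex, an angle equal to $\pi$ being allowed.
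\end{definition}

A limit of admissible quadrilaterals is admissible. By (ii), no admissible quadrilateral lies in a line.

\begin{lemma}\label{adm}
If $v$ is $1$-regular, then $Q(v,w)$ is admissible for each neighbor $w$. In an admissible quadrilateral, the angle between a t-side and an s-side lies in $[\pi/4,5\pi/6]$, and the angle between two s-sides lies in $(0,2\pi/3]$.
\end{lemma}

\begin{proof}
We know (i), and (ii) follows from Lemmas \ref{cap} and \ref{oct}(c). Suppose a vertex lies in the convex hull of the other three. The three angles there have sum $2\pi$, and two of them are at most $\pi/2$ by (ii). So the vertex lies on the segment joining its two neighbors, and (iii) holds. Otherwise the vertices are in strictly convex position. If (iii) failed, two sides would be the diagonals of the convex hull. By (ii) all four angles of the hull would be $\pi/2$, so both sides would be s-sides. This contradicts Lemma \ref{same}.

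The angle at a vertex is the sum of the angles subtended there by the two sides not containing it. This gives the upper bounds, and the angle is positive by (ii). Let $ux$ be a t-side and $up$ an s-side. In the triangle $uxp$, the angle at $x$ is at most $\pi/2$. The angle at $p$ is at most the angle at $u$, because $|ux|=1\le|xp|$. So the angle at $u$ is at least $\pi/4$.
\end{proof}

\subsection{The angles around a square}
For a square $F=w_1w_2w_3w_4$ of $L(v)$, write $Q_i=Q(v,w_i)$. It has the s-side $w_{i-1}w_{i+1}$. Let $A_i$ and $C_i$ be the angles of $Q_i$ at $w_{i+1}$ and $w_{i-1}$ respectively.

\begin{lemma}\label{identity}
Let $v$ be $2$-regular, let $F$ be a square of $L(v)$, and put $\beta=\beta(F)$. The vertices of $F$ can be labelled cyclically so that
\begin{equation}\label{four}
C_2-A_1=\beta+\beta',\qquad A_2-C_3=C_4-A_3=A_4-C_1=\beta,
\end{equation}
where one of the following holds.

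Case I: $F$ borders four triangles, and $\beta'=0$.

Case II: $F$ borders a square $F'$ along $w_1w_2$, and $|\beta'|=\beta(F')$.
\end{lemma}

\begin{proof}
Make $B_v$ the lower half-space, and let $\zeta_p\in\C\cup\{\infty\}$ be its point of contact with a neighbor $p$. Put
$$\theta(w,u;p,q)=\arg\frac{(\zeta_q-\zeta_u)(\zeta_p-\zeta_w)}{(\zeta_p-\zeta_u)(\zeta_q-\zeta_w)}\in\R/2\pi\Z.$$
Sending $\zeta_w$ to $\infty$ shows that this is the oriented angle at $z_u$ from $z_p$ to $z_q$, in a standard position for $vw$. It is additive in $(p,q)$, and
\begin{equation}\label{swap}
\theta(u,w;p,q)=\theta(w,u;q,p).
\end{equation}

In Case II, let $w_1w_2$ be the edge shared with $F'$. List the vertices of $Q_i$ in order as $w_{i-1},w_{i+1},x_i,y_i$. Since $Q_i$ is convex, there is a sign $e_i=\pm1$ such that
$$\theta(w_i,w_{i+1};x_i,w_{i-1})=e_iA_i,\qquad\theta(w_i,w_{i-1};w_{i+1},y_i)=e_iC_i.$$
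Put $\phi_i=\theta(w_i,w_{i+1};w_{i-1},w_{i+2})$. By Lemma \ref{oct}(a), $\phi_i=\pm\beta$. By (\ref{swap}), $\phi_{i-1}=\theta(w_i,w_{i-1};w_{i+1},w_{i+2})$. So $\phi_{i-1}$ and $\phi_i$ are the oriented base angles of the isosceles triangle $w_{i-1}w_{i+2}w_{i+1}$ in standard position for $vw_i$, each measured from the base. Hence $\phi_{i-1}=-\phi_i$. Again by (\ref{swap}),
\begin{equation}\label{mod}
\begin{split}
e_{i+1}C_{i+1}&=\theta(w_i,w_{i+1};y_{i+1},w_{i+2})\\
&=\theta(w_i,w_{i+1};y_{i+1},x_i)+e_iA_i+\phi_i .
\end{split}
\end{equation}
If $w_iw_{i+1}$ lies in a triangle, then $x_i=y_{i+1}$ and the first term of the last sum is zero. For the edge shared with $F'=w_1w_2y_2x_1$, that term is $\pm\beta(F')$ by Lemma \ref{oct}(a).

We claim that $e_i=e_{i+1}$ if $w_iw_{i+1}$ lies in a triangle. Let $x$ be its third vertex, let $f=\{v,w_i,w_{i+1}\}$, and take $v'$ from Lemma \ref{cap}. The angles
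$$\angle_f(x,w_{i-1}),\qquad\angle_f(x,w_{i+2}),\qquad\angle_f(x,v')$$
are angles between a t-side and an s-side of $Q_i$, $Q_{i+1}$ and $Q(w_i,w_{i+1})$ respectively. By Lemma \ref{adm} they lie in $[\pi/4,5\pi/6]$. Consider the line in $\Pi_f$ with the direction of $x$. If two of the directions of $w_{i-1},w_{i+2},v'$ are on opposite sides of it, they make an angle of at least $\pi/3$. So if the three directions were not all on one side, two bending angles of the octahedron would be at least $\pi/3$. This contradicts Lemma \ref{oct}(a). Thus $w_{i-1}$ and $w_{i+2}$ are on the same side, which is the claim.

By (L2) all $e_i$ agree, and after a complex conjugation they equal $1$. The angles $A_i,C_i$ lie in $(0,\pi)$ and bending angles are at most $\pi/3$. So (\ref{mod}) holds in $\R$, with the terms represented in $(-\pi,\pi)$. If $\phi_1=\beta$ we obtain (\ref{four}). If $\phi_1=-\beta$ we obtain it after exchanging the labels $w_1\leftrightarrow w_2$ and $w_3\leftrightarrow w_4$.
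\end{proof}

Put $S_i=A_i+C_i$. Adding all four equations (\ref{four}), or the last three, gives
\begin{align}
4\beta&=(S_2-S_1)+(S_4-S_3)&&\text{in Case I,}\label{caseI}\\
3\beta&=(A_2-C_1)+(S_4-S_3)&&\text{in Case II.}\label{caseII}
\end{align}
By (L2), the t-sides of $Q_3$ and $Q_4$ are opposite. Those of $Q_1$ and $Q_2$ are opposite in Case I and adjacent in Case II.

\section{A maximum principle and two lemmas on quadrilaterals}

\begin{theorem}[Maximum principle]\label{max}
For each $\eta>0$ there is $\delta>0$ with the following property. In any packing of any graph, a $2$-regular vertex $v$ with $\beta(v)\ge\eta$ has a neighbor $w$ with $\beta(w)\ge\beta(v)+\delta$.
\end{theorem}

Two planar estimates are needed, one for each type of quadrilateral.

\begin{lemma}\label{opposite}
Let $Q$ be admissible with opposite t-sides, and with s-sides of lengths $\lambda$ and $\mu$. Let $S$ be the sum of the angles at the ends of the side of length $\lambda$. Then $S-\pi$ has the sign of $\mu-\lambda$, and
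$$|S-\pi|\le|\mu^2-\lambda^2|/\sqrt3.$$
\end{lemma}

\begin{lemma}\label{adjacent}
Let $0\le M\le\pi/3$, and let $Q,Q_*$ be admissible with adjacent t-sides. Let the s-sides of $Q$ have lengths $a,a'$ and meet at the angle $\omega$. Let those of $Q_*$ have lengths $b,b'$ and meet at the angle $\omega_*$. Suppose that
$$\omega\le\omega_*,\qquad a\le2\cos M,\qquad \frac ab,\ \frac{a'}{b'}\in\Big[\cos M,\frac1{\cos M}\Big].$$
Let $\psi$ be the angle of $Q$ between the side of length $a$ and a t-side, and $\psi_*$ the angle of $Q_*$ between the side of length $b$ and a t-side. Then $\psi_*-\psi\le M$.
\end{lemma}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{max}]
Suppose the theorem fails for some $\eta$. Then there are packings with $2$-regular vertices $v_n$ such that $\beta(v_n)\ge\eta$ and $\beta(w)<\beta(v_n)+1/n$ for all neighbors $w$ of $v_n$. Choose a square $F_n$ of $L(v_n)$ with $\beta(F_n)=\beta(v_n)$, labelled as in Lemma \ref{identity}. The sides of $Q_1,\dots,Q_4$ are bounded by Lemma \ref{oct}(b). After passing to a subsequence, we may assume that the same Case occurs for all $n$, that $\beta(v_n)\to M\in[\eta,\pi/3]$, and that $\beta'$ and the four quadrilaterals converge.

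We keep the same notation for the limits. They are admissible, and they satisfy (\ref{four}), (\ref{caseI}) or (\ref{caseII}) as appropriate, with $\beta=M$ and $|\beta'|\le M$. By (\ref{nearby}) and Lemma \ref{oct}(b), the squared length of every s-side lies between
$$\ell_-=\max\{1,2\cos^2M\}\quad\text{and}\quad\ell_+=1+1/\cos M.$$
Let $a$ be the length of the side $w_2w_4$ of $Q_1$ and $Q_3$. Let $b$ be the length of the side $w_1w_3$ of $Q_2$ and $Q_4$. Then
\begin{equation}\label{ab}
ab=2\cos M,\qquad a,b\ge1,\qquad\cos M\le a/b\le1/\cos M .
\end{equation}
Lemma \ref{opposite} gives $S_4-\pi\le(\ell_+-b^2)/\sqrt3$ and $\pi-S_3\le(a^2-\ell_-)/\sqrt3$. So
$$S_4-S_3\le R/\sqrt3,\qquad\text{where } R=\ell_+-\ell_-+a^2-b^2.$$

If $M\le\pi/4$, we use $a^2\le2$ and $b^2\ge2\cos^2M$, which follow from (\ref{ab}). They give
$$R\le\frac1{\cos M}-1+4\sin^2M.$$
The right side is convex on $[0,\pi/4]$, with end values $0$ and $1+\sqrt2$. If $M\ge\pi/4$, we use $b\ge1$ and $a\le2\cos M$. They give
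$$R\le\frac1{\cos M}+4\cos^2M-1.$$
The right side is convex in $\cos M\in[1/2,1/\sqrt2]$, with end values $2$ and $1+\sqrt2$. In both ranges $R\le4(1+\sqrt2)M/\pi$. Since $4(1+\sqrt2)/(\sqrt3\,\pi)<1.78$ and $M>0$, we conclude that
\begin{equation}\label{less}
S_4-S_3<2M.
\end{equation}

In Case I the same argument gives $S_2-S_1<2M$, and this contradicts (\ref{caseI}).

In Case II we apply Lemma \ref{adjacent} to $Q=Q_1$ and $Q_*=Q_2$. Here $\omega=A_1$ and $\omega_*=C_2$, so $\omega_*-\omega=M+\beta'\ge0$. The lengths $a',b'$ are the limits of the two diagonals of $F'$, so their ratio satisfies the required bound by (\ref{nearby}) and Lemma \ref{oct}(b). The remaining hypotheses follow from (\ref{ab}). Since $\psi=C_1$ and $\psi_*=A_2$, we obtain $A_2-C_1\le M$. Together with (\ref{less}), this contradicts (\ref{caseII}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{opposite}]
Exchanging the two s-sides replaces $S$ by $2\pi-S$, so we may assume $\lambda\le\mu$. Label the vertices $P_1,P_2,P_3,P_4$ in order so that $|P_2P_3|=\lambda$ and the angle at $P_3$ is at most the angle at $P_2$. Put
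$$d=|P_2P_4|,\quad\alpha=\angle P_2P_4P_3,\quad\alpha'=\angle P_1P_2P_4,\quad\gamma=\angle P_4P_2P_3.$$
These three angles are at most $\pi/2$ by (ii). The angles of $Q$ at $P_2$ and $P_3$ are $\gamma+\alpha'$ and $\pi-\alpha-\gamma$. Hence $S-\pi=\alpha'-\alpha$. By the cosine law,
$$\mu^2-\lambda^2=2d(\cos\alpha-\cos\alpha').$$
Therefore $\alpha'\ge\alpha$, and $\mu^2-\lambda^2\ge2d\sin\alpha\cdot(\alpha'-\alpha)$.

It remains to see that $d\sin\alpha\ge\sqrt3/2$. Since $|P_3P_4|=1\le\lambda$, we have $\gamma\le\alpha$. So the angle at $P_3$ is at most $\min\{\gamma+\pi/2,\ \pi-2\gamma\}\le2\pi/3$. The triangle $P_2P_3P_4$ thus has sides at least $1$ and largest angle in $[\pi/3,2\pi/3]$. Its area, which is $\frac12d\sin\alpha$, is at least $\sqrt3/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{adjacent}]
Let $O$ be the common vertex of the s-sides of $Q$, with neighbors $P,P'$ such that $|OP|=a$ and $|OP'|=a'$. The diagonal $PP'$, of length $d$, cuts $Q$ into two triangles. The triangle $OPP'$ has angles $\sigma$ at $P$ and $\sigma'$ at $P'$, which lie in $(0,\pi/2]$ by (ii). The other triangle is isosceles, possibly flat, with base angle $\chi\in[0,\pi/3]$. We have $d=2\cos\chi$ and $\psi=\sigma+\chi$. Use the subscript $*$ for the corresponding quantities of $Q_*$, and put
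$$\tau=\sigma_*-\sigma,\qquad\rho=\chi_*-\chi.$$
We must show that $\tau+\rho\le M$. The assumption $\omega\le\omega_*$ means that
\begin{equation}\label{prime}
\sigma_*'\le\sigma'-\tau.
\end{equation}

First, $\tau\le M$. Indeed, if $\tau>0$, then $\sin\sigma\le\sin\sigma_*\cos\tau$, and $\sin\sigma_*'\le\sin\sigma'\cos\tau$ by (\ref{prime}). So the sine law gives
$$\cos^2M\le\frac{a'}{b'}\cdot\frac ba=\frac{\sin\sigma}{\sin\sigma_*}\cdot\frac{\sin\sigma'_*}{\sin\sigma'}\le\cos^2\tau.$$

Second, $\rho\le M$. Take the points at distances $b$ and $b'$ from $O$ on the rays $OP$ and $OP'$. Their distance is at most $d_*$, because $\omega\le\omega_*$. Projecting to the line $PP'$, we get
$$d_*\ge b\cos\sigma+b'\cos\sigma'\ge(a\cos\sigma+a'\cos\sigma')\cos M=d\cos M.$$
If $\rho>0$, this gives $\cos M\le\cos(\chi+\rho)/\cos\chi\le\cos\rho$.

We may therefore assume that $\tau>0$ and $\rho>0$. The function $x\mapsto\sin x/\sin(\sigma_*+x)$ increases on $(0,\pi-\sigma_*)$. By the sine law and (\ref{prime}),
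$$\frac b{d_*}=\frac{\sin\sigma'_*}{\sin(\sigma_*+\sigma'_*)}\le\frac{\sin(\sigma'-\tau)}{\sin(\sigma+\sigma')},\qquad\frac ad=\frac{\sin\sigma'}{\sin(\sigma+\sigma')}.$$
Since $d_*/d=\cos(\chi+\rho)/\cos\chi$, it follows that
\begin{equation}\label{product}
\cos M\le\frac ba\le(\cos\tau-\cot\sigma'\sin\tau)(\cos\rho-\tan\chi\sin\rho),
\end{equation}
where both factors are positive. In particular $\cos M\le\cos\tau\cos\rho$. On the other hand,
$$\cos\chi\sin\sigma'=\tfrac12d\sin\sigma'=\tfrac12a\sin\omega\le\cos M.$$
Hence $\cos\chi\le\cos\tau$ or $\sin\sigma'\le\cos\rho$. That is, $\tan\chi\ge\tan\tau$ or $\cot\sigma'\ge\tan\rho$. In either case the product in (\ref{product}) is at most $\cos\tau\cos\rho-\sin\tau\sin\rho=\cos(\tau+\rho)$. So $\tau+\rho\le M$.
\end{proof}

\section{Rigidity of close packings}

\subsection{Vertices without bending}
Call a convex quadrilateral \emph{standard} if its t-sides have length $1$, its s-sides have length $\sqrt2$, and every angle between a t-side and an s-side is right. It is then a rectangle or a right kite.

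\begin{lemma}\label{flat}
Let $v$ be $2$-regular with $\beta(v)=0$. Then all $Q(v,w)$ are standard. Let $\{B^0_p\}$ be the FCC or HCP cluster of unit balls, labelled by $v$ and the vertices of $L(v)$ according to its contacts. Then there is a M\"obius transformation $T_v$ with $T_v(B^0_p)=B_p$ for all thirteen labels $p$.
\end{lemma}

\begin{proof}
Let $F$ be a square of $L(v)$. Since $\beta(F)=0$, the other two bending angles of its octahedron are equal. By Lemma \ref{oct}(b), both diagonals of $F$ equal $\sqrt2$. So each $Q(v,w)$ is a parallelogram or a symmetric kite with sides $1$ and $\sqrt2$.

Let $wu$ be an edge of $L(v)$ between a triangle and a square. By (\ref{four}), the angle of $Q(v,w)$ at $u$ equals the angle of $Q(v,u)$ at $w$. Call it the angle of the edge. Take a triangle whose vertices have type $(3,4,3,4)$. The angles of any two of its edges are consecutive angles of a parallelogram, so their sum is $\pi$. Hence all three are right angles. If one angle between a t-side and an s-side of $Q(v,w)$ is right, then $Q(v,w)$ is standard. By (L3), all twelve quadrilaterals are standard.

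The same conclusion applies to the cluster $\{B^0_p\}$, since it lies in a close packing, where $\beta=0$. Comparing standard positions, we obtain for each neighbor $w$ a M\"obius transformation $T_{vw}$ which takes $B^0_p$ to $B_p$ when $p$ is $v$, $w$ or a vertex of $Q(v,w)$. As $L(v)$ is connected, it suffices to show that $T_{vw}=T_{vu}$ for each edge $wu$ of $L(v)$.

Let $p,q$ be the vertices next to $u$ in $Q(v,w)$. The angle at $u$ is neither $0$ nor $\pi$. By (\ref{angle}), the vectors $\xi^0_v,\xi^0_w,\xi^0_u,\xi^0_p,\xi^0_q$ of the cluster form a basis of $\R^5$. The two transformations agree on the first three. By symmetry, it remains to check that $T_{vu}\xi^0_p=\xi_p$.

If $uwp$ is a triangle of $L(v)$, then $p$ is a vertex of $Q(v,u)$ and we are done. Otherwise there is a square $uwpy$, and $y$ is a vertex of $Q(v,u)$. Put $m=\xi_u+\xi_p$ and $m'=\xi_w+\xi_y$. Both diagonals are $\sqrt2$, so
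$$\langle m,m\rangle=\langle m',m'\rangle=\langle m,m'\rangle=-4.$$
Thus $m-m'$ is null and orthogonal to a timelike vector, and so it is zero. Therefore $\xi_p=\xi_w+\xi_y-\xi_u$. The same relation holds in the cluster, and $T_{vu}\xi^0_p=\xi_p$ follows by linearity.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
Suppose $\beta(v)=\eta>0$ for some $v$. By Theorem \ref{max} there is a path starting at $v$ along which $\beta$ increases by at least $\delta$ at every step. This is impossible, since $\beta\le\pi/3$. So $\beta$ vanishes identically, and Lemma \ref{flat} gives $T_v$ for every $v$.

Let $v,w$ be adjacent. As we saw in that proof, the vectors of $v$, $w$ and their four common neighbors span $\R^5$. Both $T_v^{-1}$ and $T_w^{-1}$ take these six balls to unit balls. Hence $T_w^{-1}T_v$ preserves the linear function $k$ on $\R^5$, which is the reciprocal of the radius. It is therefore a Euclidean isometry. As $G$ is connected, a single $T_v^{-1}$ takes the packing to a packing of unit balls in which each ball is the center of an FCC or HCP cluster. It is classical that such a packing is a close packing \cite[\S1.3]{DSP}.

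Given two packings of $G$, Lemma \ref{flat} provides for each $v$ a M\"obius transformation which matches them on $v$ and its neighbors. The transformations for adjacent vertices agree on a spanning set of vectors. So they all coincide. \qed

\subsection{Proof of Theorem \ref{finite}}
One more lemma is required.

\begin{lemma}\label{small}
There is $\eta>0$ such that, if $v$ is $2$-regular and $\beta\le\eta$ at $v$ and at all its neighbors, then $\beta(v)=0$.
\end{lemma}

\begin{proof}
Put $m=\beta(v)\le\eta$. All implied constants below are absolute. Let $F$ be any square of $L(v)$, and let $\beta_1=\beta(F),\beta_2,\beta_3$ be the bending angles of its octahedron. Then $\beta_2,\beta_3\le\eta$ by (\ref{nearby}), and $|\beta_2-\beta_3|\le\beta_1\le m$ by Lemma \ref{oct}(a). The diagonals of $F$ have ratio $\cos\beta_3/\cos\beta_2=1+O(\eta m)$ and product $2\cos\beta_1=2+O(m^2)$. Hence every s-side of every $Q(v,w)$ has length $\sqrt2+O(\eta m)$.

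Now take $F$ with $\beta(F)=m$, labelled as in Lemma \ref{identity}. By Lemma \ref{opposite}, $S_i=\pi+O(\eta m)$ whenever the t-sides of $Q_i$ are opposite. In Case I, (\ref{caseI}) gives $4m=O(\eta m)$.

In Case II we also need to bound $A_2-C_1$. As $\eta\to0$, the twelve quadrilaterals $Q(v,w)$ approach standard ones uniformly. Indeed, any limit of such a family consists of admissible quadrilaterals with s-sides of length $\sqrt2$ which satisfy (\ref{four}) with $\beta=\beta'=0$. These are standard by the first two paragraphs of the proof of Lemma \ref{flat}.

Use the notation of the proof of Lemma \ref{adjacent}. The right kite has $a=a'$ and $d<2$. Near it, $\psi=\sigma+\arccos(d/2)$ is a smooth function of $(a,a',\omega)$ with $\partial\psi/\partial\omega<0$. The s-sides of $Q_1$ and $Q_2$ differ by $O(\eta m)$, and $C_2-A_1=m+\beta'\ge0$. So $A_2-C_1\le O(\eta m)$, and (\ref{caseII}) gives $3m\le O(\eta m)$.

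In both cases $m=0$ once $\eta$ is small enough.
\end{proof}

Take $\eta$ from Lemma \ref{small} and the corresponding $\delta$ from Theorem \ref{max}. Put $n=\lceil\pi/(3\delta)\rceil$ and $N=n+2$, and let $v$ be $N$-regular. Every vertex within distance $n$ of $v$ is $2$-regular. If $\beta\ge\eta$ at $v$ or at one of its neighbors, then $n$ applications of Theorem \ref{max} produce a vertex with $\beta\ge\eta+n\delta>\pi/3$. This is impossible. Hence $\beta(v)=0$ by Lemma \ref{small}, and Lemma \ref{flat} finishes the proof. \qed

\section{A proof of the twelve-neighbor theorem}

We use two known results on congruent balls. The first is that a unit ball touches at most twelve others in a packing of unit balls \cite{SW}. The second is the following theorem \cite[Theorem 1]{H}; see also \cite{BS}.

\begin{theorem}[Hales]\label{hales}
If every ball in a packing of unit balls in $\R^3$ touches twelve others, then every ball is the center of an FCC cluster or an HCP cluster of the packing.
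\end{theorem}

\begin{lemma}\label{comb}
There is $\epsilon\in(0,1]$ such that, under the hypotheses of Theorem \ref{twelve}, all vertices of the contact graph are regular.
\end{lemma}

\begin{proof}
Suppose otherwise. For each $n$ there is then a packing satisfying the hypotheses with $\epsilon=1/n$, whose contact graph has a non-regular vertex $v_n$. Normalize $B_{v_n}$ to be the unit ball centered at the origin. The balls within combinatorial distance $j$ of $v_n$ have radii between $(1+1/n)^{-j}$ and $(1+1/n)^j$. So they lie in a bounded region and their number is bounded, in terms of $j$ alone.

By a diagonal argument we may assume that, for each $j$, the rooted graph induced on these vertices is eventually independent of $n$, and that each of the balls converges. The limit is a packing of unit balls, indexed by a graph $G$ in which all degrees are at least twelve and adjacent balls touch. No ball touches more than twelve others, so $G$ is the entire contact graph of the limit. By Theorem \ref{hales}, the root of $G$ is regular. Hence $v_n$ is regular for large $n$, a contradiction.
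\end{proof}

The centers of a close packing of unit balls are the vertices of a tiling of $\R^3$ by regular tetrahedra and octahedra of edge $2$. In particular, every point of $\R^3$ is within distance $\sqrt2$ of a center.

\begin{lemma}\label{pole}
Let $\mathcal P$ be a close packing, and let $T$ be a M\"obius transformation, other than a similarity, such that $T(\mathcal P)$ consists of Euclidean balls. Then $T(\mathcal P)$ has homogeneity $0$, and it contains two touching balls whose radii have ratio at least $5$.
\end{lemma}

\begin{proof}
We may assume $\mathcal P$ consists of unit balls. The point $o=T^{-1}(\infty)\in\R^3$ lies in none of them. The image of the ball with center $c$ has radius $K/(|c-o|^2-1)$ for a constant $K>0$. This tends to $0$ as $c\to\infty$.

Choose a center $c$ with $|c-o|\le\sqrt2$. The twelve vectors $c'-c$ to the neighboring centers have sum zero, so one of them satisfies $(c'-c)\cdot(c-o)\ge0$. Then $|c'-o|^2\ge|c-o|^2+4$. The ratio of the two image radii is at least $1+4/(|c-o|^2-1)\ge5$.
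\end{proof}

\begin{proof}[Proof of Theorem \ref{twelve}]
Take $\epsilon$ from Lemma \ref{comb}. By Theorem \ref{rigid}, the balls in each connected component of the contact graph form a M\"obius image of a close packing. Since $1+\epsilon<5$, Lemma \ref{pole} shows that they form a close packing.

Suppose there were two components, with radii $r\ge r'$. A center of the first would be within distance $\sqrt2\,r'<r+r'$ of a center of the second, and these two balls would overlap. So there is only one component.
\end{proof}

The same argument shows that the zero-one law of the six circle theorem does hold in space when the contacts follow the two classical patterns.

\begin{corollary}\label{zeroone}
If all vertices of the contact graph of a packing of Euclidean balls in $\R^3$ are regular, then the packing is a close packing or has homogeneity $0$.
\end{corollary}

\section{Some problems on twelve-neighbor packings}

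Let $h$ be the supremum of the homogeneities of twelve-neighbor packings in $\R^3$ whose balls are not all congruent. The $600$-cell shows that $h>0$, and Theorem \ref{twelve} says that $h<1$.

\begin{problem}
Determine $h$, or give an explicit upper bound less than $1$.
\end{problem}

By Corollary \ref{zeroone}, an upper bound would follow from a quantitative form of Lemma \ref{comb}. Only the contact pattern around each ball has to be identified, since Theorem \ref{rigid} imposes no condition on the radii.

\begin{problem}
Find the least $N$ for which Theorem \ref{finite} holds.
\end{problem}

Finally, the $D_4$ lattice packing gives a tiling of $\R^4$ by cross-polytopes, and so it also falls outside the rigidity theory for triangulations.

\begin{problem}
Is every packing in $\SS^4$ with the contact graph of the $D_4$ lattice packing a M\"obius image of that packing?
\end{problem}

\end{document}
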